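\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathcal E}
\newcommand{\Span}{\operatorname{span}}

\title[A Short Proof of F\"uredi's Conjecture]
{A Short Proof of F\"uredi's Conjecture and Its Sharp Strengthening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05D05; Secondary 15A75}
\keywords{F\"uredi's conjecture, set-pairs inequality, subspace pairs,
exterior algebra, averaging}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Huang and Wang that settles and
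strengthens F\"uredi's conjecture: if $m\ge2$ pairs of finite sets have
$|A_i\cap B_i|\le t$ for every $i$ and $|A_i\cap B_j|>t+s$ whenever
$i\ne j$, then
\[
 \sum_{i=1}^{m}
 \frac{\binom{|B_i|-t+s}{s}}{\binom{|A_i|+|B_i|-2t}{|A_i|-t}}\le1.
\]
The proof covers the subspace version over every field. It rests on one
induction, in which an inequality for a quotient of the exterior algebra
on $n$ generators is written as the average of $n$ inequalities of the same
kind on $n-1$ generators. No estimate on the growth of ideals is needed.
\end{abstract}

\maketitle

\section{Introduction}

The set-pairs inequality of Bollob\'as~\cite{Bollobas} bounds a weighted
count of pairs $(A_i,B_i)$ in which $A_i$ meets $B_j$ exactly when $i\ne j$.
F\"uredi~\cite{Furedi} conjectured an extension in which meeting is replaced
by having more than $t$ common elements, and proved it for pairs of fixed
sizes. The case of constant $|A_i|+|B_i|$ is due to Heged\"us~\cite{Heg}.
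Huang and Wang~\cite{HW} recently settled the conjecture, which is the case
$s=0$ of part (i) below. We give a simpler proof of their full theorem.

\begin{maintheorem}[Huang and Wang~\cite{HW}]
Fix integers $t,s\ge0$ and $m\ge2$, and let $A_1,B_1,\ldots,A_m,B_m$ be
either
\begin{enumerate}
\item[\textup{(i)}] finite sets, of sizes $a_i=|A_i|$ and $b_i=|B_i|$, with
\[
 |A_i\cap B_i|\le t,\qquad |A_i\cap B_j|>t+s\quad(i\ne j);
\]
\item[\textup{(ii)}] or subspaces of a finite-dimensional vector space over
any field, of dimensions $a_i=\dim A_i$ and $b_i=\dim B_i$, with
\[
 \dim(A_i\cap B_i)\le t,\qquad \dim(A_i\cap B_j)>t+s\quad(i\ne j).
\]
\end{enumerate}
Then
\begin{equation}\label{eq:main}
 \sum_{i=1}^{m}
 \frac{\binom{b_i-t+s}{s}}{\binom{a_i+b_i-2t}{a_i-t}}\le1.
\end{equation}
\end{maintheorem}

The only earlier proof we know is the one in~\cite{HW}. It considers all
graded ideals $M$ lying between two ideals built from the pairs, and bounds
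$k\dim M_k-(n-k+1)\dim M_{k-1}$ from below in each degree $k$. This bound is
proved by a double induction, on the ambient dimension $n$ and on the number
of pairs. The bounds are then normalized, telescoped, and evaluated by a
binomial summation. A separate basis-exchange construction handles $s>0$.

Here the weighted inequality, in the form of Theorem~\ref{thm:average}, is
its own induction hypothesis. Given a vector $e$, the recursion
in~\cite{HW} passes to the ideals $M+(e)$ and $M:e=\{x:e\wedge x\in M\}$
separately. The new step is to join them: for each $\ell=1,\ldots,n$ we take
the first ideal in degrees below $\ell$ and the second in all other degrees.
The $n$ resulting quotients give $n$ inequalities, whose average is exactly
the one required. This removes the growth estimate, the second induction and
the summation identity; the dimension of an ideal is never computed. All
values of $s$ are treated at once, and only standard linear algebra is
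assumed.

Several ingredients come from earlier work. From Huang and Wang we take the
intersection of the ideals generated by the $B_i$, the two ideals just
mentioned, and the separate treatment of pairs that span the whole space.
Our use of $\Lambda^{a_i-s}A_i$ is an algebraic form of their basis
exchange. Exterior algebra and general position were brought to this subject
by Lov\'asz~\cite{Lovasz}. The reduction to $t=0$ is F\"uredi's
argument~\cite{Furedi}, also used in~\cite{HegPreprint,HW}. Induction with
averaging goes back to the original proof of Bollob\'as, and our inductive
step has an interpretation in terms of the permutation method of
Lubell~\cite{Lubell} and Katona~\cite{Katona}.

The other close predecessor is the work of Scott and Wilmer~\cite{SW}. They
proved the case $t=s=0$ for real subspaces when the $a_i$ are nondecreasing
and the $b_i$ are nonincreasing, assuming cross-intersection only for $i<j$.
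As they do, we fix one basis in general position and associate its first
$a_i+b_i$ coordinates with the $i$th pair. The special case of
Theorem~\ref{thm:average} in which every $n_i$ equals $n$ is a dual form of
their exterior LYM inequality~\cite[Section~2]{SW}. For further weighted
inequalities under the skew condition, see~\cite{LFW,WLLF}.

Section~\ref{sec:prelim} fixes notation and constructs the $n$ quotients.
Section~\ref{sec:average} contains the induction, and
Section~\ref{sec:main} applies it to subspaces and sets.

\section{Exterior algebra preliminaries}\label{sec:prelim}

Let $V$ be a vector space with basis $e_1,\ldots,e_n$ over a field
$\mathbb F$, and let $\EE_n=\bigoplus_{k=0}^n\Lambda^kV$ be its exterior
algebra. We write the exterior product as juxtaposition. For any ordered
basis of $V$, the products of its subsets, called \emph{monomials}, form a
basis of $\EE_n$.

A \emph{graded quotient} of $\EE_n$ is an algebra
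$R=\EE_n/M=\bigoplus_{k=0}^nR_k$, where $M$ is a graded ideal. Elements keep
their names when we pass to a quotient. In $R$, homogeneous elements commute
up to sign, $e_j^2=0$, and $R_n$ is spanned by $e_1\cdots e_n$. We write
$(e_{r+1},\ldots,e_n)$ for the ideal of $R$ generated by the listed
elements. When $r=n$, this ideal is $0$ and the product $e_{r+1}\cdots e_n$
is $1$.

\begin{lemma}\label{lem:join}
Let $R$ be a graded quotient of $\EE_n$, let $1\le\ell\le n$, and put
$e=e_n$ and
\[
 K_\ell=Re+\bigoplus_{k\ge\ell}\{x\in R_k:xe=0\}.
\]
Then $K_\ell$ is a graded ideal and $R/K_\ell$ is a graded quotient of
$\EE_{n-1}$. Moreover, $K_\ell e=0$, and $K_\ell$ agrees with $Re$ in
degrees below $\ell$.
\end{lemma}

\begin{proof}
If $x\in R_k$ and $xe=0$, then $e_jx=\pm xe_j$ lies in $R_{k+1}$ and is also
annihilated by $e$. Hence $K_\ell$ is a graded ideal. It contains $e_n$, so
$R/K_\ell$ is a graded quotient of $\EE_n/(e_n)=\EE_{n-1}$. The last two
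assertions follow from $e^2=0$ and the definition.
\end{proof}

\section{An averaging principle for graded exterior quotients}
\label{sec:average}

The next theorem holds over every field and involves no general position.

\begin{theorem}\label{thm:average}
Let $R$ be a graded quotient of $\EE_n$. For each $i$ in a finite index set,
let $0\le d_i\le n_i\le n$ be integers and let $u_i\in R_{d_i}$. Suppose
that
\begin{enumerate}
\item[\textup{(a)}] $e_ju_i\in(e_{n_i+1},\ldots,e_n)$ for every $i$ and
every $1\le j\le n$;
\item[\textup{(b)}] the products $u_ie_{n_i+1}\cdots e_n$ are linearly
independent in $R$.
\end{enumerate}
Then
\begin{equation}\label{eq:average}
 \sum_i\frac1{\binom{n_i}{d_i}}\le1.
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $n$. If $n=0$, then $\dim R\le1$, so (b) allows at most
one index. Let $n\ge1$, and put $e=e_n$ and $S=\{i:n_i<n\}$.

For each $d$, the elements $u_i$ with $i\notin S$ and $d_i=d$ form a basis
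of a subspace $Z_d\subseteq R_d$ annihilated by every $e_j$. Replacing them
by another basis of $Z_d$ affects neither the hypotheses nor the conclusion,
so we may assume that they include a basis of $Z_d\cap Re$. Since $Re$ is
graded, the indices outside $S$ now split into sets $P$ and $Q$ such that
\begin{itemize}
\item for $i\in P$, we have $u_i=v_ie$ with $v_i\in R_{d_i-1}$;
\item the $u_i$ with $i\in Q$ are linearly independent modulo $Re$.
\end{itemize}
Here $d_i\ge1$ for $i\in P$, and $d_i\le n-1$ for $i\in Q$ because
$R_n\subseteq Re$.

Fix $1\le\ell\le n$, and let $P_\ell=\{i\in P:d_i\ge\ell\}$ and
$Q_\ell=\{i\in Q:d_i<\ell\}$. We claim that the elements
\[
 u_i\quad(i\in S),\qquad v_i\quad(i\in P_\ell),\qquad u_i\quad(i\in Q_\ell)
\]
satisfy the hypotheses in the graded quotient $R/K_\ell$ of $\EE_{n-1}$,
with $n_i$ unchanged on $S$ and replaced by $n-1$ on $P_\ell\cup Q_\ell$.

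For $i\in S\cup Q_\ell$, condition (a) is inherited from $R$, since
$e\in K_\ell$. For $i\in P_\ell$, the element $e_jv_i$ has degree
$d_i\ge\ell$ and satisfies $(e_jv_i)e=e_ju_i=0$. It therefore lies in
$K_\ell$, as (a) requires.

To check (b), suppose that scalars $c_i$ satisfy
\[
 \sum_{i\in S}c_iu_ie_{n_i+1}\cdots e_{n-1}
 +\sum_{i\in P_\ell}c_iv_i+\sum_{i\in Q_\ell}c_iu_i\in K_\ell.
\]
Right multiplication by $e$ annihilates $K_\ell$ and the third sum, leaving
\[
 \sum_{i\in S}c_iu_ie_{n_i+1}\cdots e_n+\sum_{i\in P_\ell}c_iu_i=0.
\]
By (b) in $R$, we get $c_i=0$ on $S\cup P_\ell$. Thus the third sum lies in
$K_\ell$. Its terms have degree below $\ell$, so it lies in $Re$, and
$c_i=0$ on $Q_\ell$ by the choice of $Q$. This proves the claim.

The induction hypothesis now gives
\begin{equation}\label{eq:level}
 \sum_{i\in S}\frac1{\binom{n_i}{d_i}}
 +\sum_{i\in P_\ell}\frac1{\binom{n-1}{d_i-1}}
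 +\sum_{i\in Q_\ell}\frac1{\binom{n-1}{d_i}}\le1
 \qquad(1\le\ell\le n).
\end{equation}
An index $i\in P$ occurs for $d_i$ values of $\ell$, and an index $i\in Q$
for $n-d_i$ values. Their average contributions are, respectively,
\[
 \frac{d_i}{n}\cdot\frac1{\binom{n-1}{d_i-1}}=\frac1{\binom n{d_i}}
 \qquad\text{and}\qquad
 \frac{n-d_i}{n}\cdot\frac1{\binom{n-1}{d_i}}=\frac1{\binom n{d_i}}.
\]
Hence the average of the $n$ inequalities~\eqref{eq:level}
is~\eqref{eq:average}.
\end{proof}

\noindent\textbf{Remark.}
The parameter $\ell$ has a simple meaning for sets. Suppose that $A_i$ and
$B_i$ partition $\{1,\ldots,n_i\}$ and $|A_i|=d_i$. The classes $P$, $Q$ and
$S$ correspond to $n\in A_i$, $n\in B_i$ and $n\notin A_i\cup B_i$. The
$i$th term of~\eqref{eq:level} is the probability that all of $A_i$ precedes
all of $B_i$ in a random ordering of $\{1,\ldots,n\}$, given that $n$ is in
position $\ell$.

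\section{Proof of the Main Theorem}\label{sec:main}

We first obtain the case $t=0$ from Theorem~\ref{thm:average}, and then
lower $t$ one hyperplane at a time. Both steps use the standard fact that a
vector space over an infinite field is not the union of finitely many proper
subspaces.

\subsection{The subspace inequality for \texorpdfstring{$t=0$}{t=0}}

\begin{proposition}\label{prop:zero}
Let $s\ge0$ and $m\ge2$, and let $V$ be a finite-dimensional vector space
over an infinite field. If subspaces $A_i,B_i\subseteq V$ of dimensions
$a_i,b_i$, $1\le i\le m$, satisfy $A_i\cap B_i=\{0\}$ and
$\dim(A_i\cap B_j)>s$ for $i\ne j$, then
\[
 \sum_{i=1}^m\frac{\binom{b_i+s}{s}}{\binom{a_i+b_i}{a_i}}\le1.
\]
\end{proposition}

\begin{proof}
Put $n=\dim V$, $n_i=a_i+b_i\le n$ and $d_i=a_i-s$; we have $d_i>0$ because
$m\ge2$. For $k=n,n-1,\ldots,1$ in turn, put
$W_k=\Span\{e_{k+1},\ldots,e_n\}$ and choose $e_k$ outside $W_k$ and outside
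every $A_i+B_i+W_k$ with $n_i<k$. All these subspaces have dimension less
than $n$, so the choice is possible. We obtain a basis $e_1,\ldots,e_n$ with
\begin{equation}\label{eq:basis}
 V=A_i\oplus B_i\oplus\Span\{e_{n_i+1},\ldots,e_n\}\qquad(1\le i\le m).
\end{equation}
Let $I_i$ be the graded ideal of $\EE_n$ generated by $B_i$ and
$\Lambda^{d_i+1}A_i$, and put
\[
 M=I_1\cap\cdots\cap I_m,\qquad R=\EE_n/M.
\]
For $i\ne j$, the space $A_i$ has a basis with at least $s+1$ members in
$B_j$. Any $a_i-s$ vectors of this basis include one of those members, so
\begin{equation}\label{eq:cross}
 \Lambda^{d_i}A_i\subseteq I_j\qquad(i\ne j).
\end{equation}
For each $i$, take a basis of $\Lambda^{d_i}A_i$ and give each of its
$\binom{a_i}{s}$ elements the parameters $d_i,n_i$. We check that the images
in $R$ of all these elements satisfy the hypotheses of
Theorem~\ref{thm:average}.

Let $u\in\Lambda^{d_i}A_i$ and $w\in A_i+B_i$. Then $wu$ lies in $I_i$ by
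definition, and in every other $I_j$ by~\eqref{eq:cross}. Thus $wu=0$ in
$R$. By~\eqref{eq:basis}, each $e_j$ is such a vector $w$ plus a linear
combination of $e_{n_i+1},\ldots,e_n$, and (a) follows.

For (b), suppose that $\sum_iy_ie_{n_i+1}\cdots e_n\in M$ with
$y_i\in\Lambda^{d_i}A_i$, and fix $j$. By~\eqref{eq:cross}, we have
$y_je_{n_j+1}\cdots e_n\in I_j$. Use the basis of $V$ formed by a basis of
$A_j$, a basis of $B_j$, and $e_{n_j+1},\ldots,e_n$. The ideal $I_j$ is
spanned by the monomials that have a factor from $B_j$ or more than $d_j$
factors from $A_j$. Multiplication by $e_{n_j+1}\cdots e_n$ sends the
monomials of $\Lambda^{d_j}A_j$ to distinct monomials of neither kind. Hence
$y_j=0$, which proves (b).

Theorem~\ref{thm:average} therefore yields
\[
 1\ge\sum_{i=1}^m\frac{\binom{a_i}{s}}{\binom{a_i+b_i}{a_i-s}}
 =\sum_{i=1}^m\frac{a_i!\,(b_i+s)!}{s!\,(a_i+b_i)!}
 =\sum_{i=1}^m\frac{\binom{b_i+s}{s}}{\binom{a_i+b_i}{a_i}}.\qedhere
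\]
\end{proof}

\subsection{Reduction to \texorpdfstring{$t=0$}{t=0} by hyperplane sections}

\begin{proof}[Proof of the Main Theorem]
Consider case (ii). Extending scalars preserves the dimensions of subspaces
and of their sums, and hence of their pairwise intersections. We may
therefore assume that the field is infinite. We use induction on $t$, the
case $t=0$ being Proposition~\ref{prop:zero}.

Let $t\ge1$. Since $m\ge2$, all $A_i$ and $B_i$ are nonzero. The linear
functionals that vanish on a given nonzero subspace form a proper subspace
of the dual space. Hence some hyperplane $H$ contains none of the nonzero
spaces among the $A_i$, $B_i$ and $A_i\cap B_i$. The spaces $A_i'=A_i\cap H$
and $B_i'=B_i\cap H$ have dimensions $a_i-1$ and $b_i-1$, and
\[
 \dim(A_i'\cap B_i')\le t-1,\qquad
 \dim(A_i'\cap B_j')>t-1+s\quad(i\ne j).
\]
Lowering $a_i$, $b_i$ and $t$ by one leaves each term of~\eqref{eq:main}
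unchanged, so the induction hypothesis proves (ii).

In case (i), take a real vector space with basis $\bigcup_i(A_i\cup B_i)$
and replace every set by its span. The sizes of the sets and of their
intersections become the corresponding dimensions, and (ii) applies.
\end{proof}

\section*{Statement on the use of AI}

The proof and the text of this paper were produced by Claude, an AI system.

\end{document}
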